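\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\bf\arabic{paraga}.\ }}

\def\N{\mathbb N}\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\D{\mathcal D}\def\Id{\mathrm{Id}}\def\eps{\varepsilon}
\def\PN{\Pi_{\mathcal N}}\def\PZ{\Pi_{\mathcal Z}}\def\mm{\mathsf m}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\textbf{Resonant normal forms with the optimal exponential rate for Gevrey and ultra-differentiable Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential rate of the best remainder in the resonant normal form of a non-analytic Gevrey perturbation of a linear integrable Hamiltonian. The rate is the Gevrey weight of the lowest resonance that the averaged perturbation can reach. Our upper and lower bounds hold for every frequency and every small size of the perturbation, and in coordinates adapted to the resonance their constants agree. The loss of Gevrey width is arbitrarily small, and for a Diophantine frequency the normalizing map differs from the identity by the order of the perturbation. We also treat non-resonant analytic systems and non-linear integrable Hamiltonians. For a large family of ultra-differentiable classes, we obtain optimal remainders without the matching condition of Bounemoura and F\'ejoz.
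\end{abstract}

\section{Introduction and main results}\label{s1}

\paraga Fix $n\geq2$ and $R>0$, and put $\T^n=\R^n/\Z^n$, $B_R=[-R,R]^n$, $\D_R=\T^n\times B_R$. We write $|\cdot|$ and $|\cdot|_1$ for the supremum and $\ell^1$ norms of vectors. For $\alpha\geq1$ and $L>0$, the Gevrey norm of a function or map is
\[ |u|_{\alpha,L}=\sup_{l\in\N^{2n}}L^{\alpha|l|_1}(l!)^{-\alpha}|\partial^lu|_{C^0}, \]
computed on its domain of definition. Given $\omega\in\R^n\setminus\{0\}$, we study the Hamiltonian
\begin{equation}\label{H1}\tag{H1}
H(\theta,I)=l_\omega(I)+f(\theta,I),\qquad l_\omega(I)=\omega\cdot I,\qquad |f|_{\alpha,L}\leq\eps,
\end{equation}
on $\D_R$. Let $F$ be the smallest rational subspace containing $\omega$, and $d=\dim F$. The frequency is non-resonant when $d=n$. A unimodular change of angles always brings it to the \emph{adapted form} $\omega=(\varpi,0)$, with $\varpi\in\R^d$ non-resonant. The average $[u]$ of a function along the flow of $l_\omega$ retains the harmonics $k\in\Z^n$ with $k\cdot\omega=0$, that is $k\in F^\perp$. A resonant normal form is an identity
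\begin{equation}\label{NF}
H\circ\Phi=l_\omega+[f]+g+\tilde f,\qquad \{g,l_\omega\}=0,
\end{equation}
with $\Phi$ symplectic and close to the identity. We ask how small the remainder $\tilde f$ can be made.

\paraga For analytic systems, exponentially small remainders go back to \cite{Nek77,Nei84}, see also \cite{Pos93}. For Gevrey systems they are due to Marco and Sauzin \cite{MS02} when $d=1$, and to Bounemoura \cite{Bou13} in general. Let
\[ \Psi(Q)=\max\{|k\cdot\omega|^{-1} : k\in\Z^n\cap F,\ 0<|k|\leq Q\},\qquad \Delta^*(x)=\sup\{Q : Q\Psi(Q)\leq x\}. \]
The main theorem of \cite{Bou13} gives \eqref{NF} on $\D_{R/2}$, with
\begin{equation}\label{old}
|\Phi-\Id|_{\alpha,cL}\leq CQ^{-1},\qquad |g|_{\alpha,cL}\leq C\eps Q^{-1},\qquad |\tilde f|_{\alpha,cL}\leq C\eps\exp(-cQ^{1/\alpha}),
\end{equation}
where $Q=\Delta^*(c/\eps)$ and the constants are unspecified. Bounemoura and F\'ejoz \cite{BF21} later extended this theory to ultra-differentiable classes.

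These works leave four points undecided. The constant in the exponential is not identified. The examples of \cite{Bou12,Bou13} concern one sequence of values of $\eps$, so \eqref{old} might be far from optimal for other values. For Diophantine $\omega$, it is expected in \cite{Bou13} that $Q^{-1}$ can be replaced by $\eps$, as in the analytic result of \cite{Fas90}. Finally, the upper and lower bounds of \cite{BF21} are comparable only for special classes, called matching. We address all four.

\paraga The perturbation in \eqref{H1} shifts each component of the frequency by at most $\rho=\eps L^{-\alpha}$. It can therefore make a harmonic $k$ resonant when $|k\cdot\omega|\leq\rho|k|_1$. If $d<n$ the averaged flow also moves the actions, so we introduce a variable $\xi$ dual to $I$. For $\zeta=(k,\xi)\in\Z^n\times\R^n$, set
\[ N(\zeta)=\alpha\sum_{i=1}^{2n}|2\pi\zeta_i|^{1/\alpha},\qquad \mathcal R(\rho)=\{\zeta : 0<|k\cdot\omega|\leq\rho\,(|k|_1+\mathrm{dist}_1(\xi,F))\}, \]
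where $\mathrm{dist}_1$ is the $\ell^1$ distance. Writing $N(k)=N(k,0)$, we define
\[ W(\rho)=\min\{N(k) : 0<|k\cdot\omega|\leq\rho|k|_1\},\qquad W'(\rho)=\min_{\mathcal R(\rho)}N. \]
These functions are finite and non-increasing, and they tend to infinity as $\rho\to0$. By Lemma~\ref{arith}, $W'=W$ if $d=n$, and $W'=W+O(1)$ if $\omega$ is in adapted form. For a fixed $\tau\geq0$, we also put
\[ \kappa(\eps)=\sup_{k\cdot\omega\neq0}|k|^{-\tau}\min\Big(1,\frac{\eps}{|k\cdot\omega|}\Big). \]
If $\tau>0$, then $\kappa(\eps)\to0$ as $\eps\to0$, whatever $\omega$ is. Throughout the paper, $0<\eta\leq1/4$ is arbitrary.

\begin{theorem}\label{main}
Let $H$ be as in \eqref{H1} with $\alpha>1$, and let $L'=(1-\eta)L$. There are $c,C>0$, depending only on $n,R,\alpha,L,\eta,\tau$ and $F$, with the following property. If $\kappa=\kappa(\eps)\leq c$, then \eqref{NF} holds for a symplectic embedding $\Phi:\D_{(1-\eta)R}\to\D_R$, with
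\begin{equation}\label{e1}
|\Phi-\Id|_{\alpha,L'}\leq C\kappa,\qquad |g|_{\alpha,L'}\leq C\eps\kappa,
\end{equation}
and, for every $0<\tilde L\leq L'$,
\begin{equation}\label{e2}
|\tilde f|_{\alpha,\tilde L}\leq C\eps\kappa\exp\Big(-(L'-\tilde L)\,W'\big((1+\eta)\eps L^{-\alpha}\big)\Big).
\end{equation}
If $\alpha=1$ and $d=n$, the same holds with the norms in \eqref{e1} taken at some width $L_0>0$ depending on the same data, and with $\tilde L\leq L_0$ in \eqref{e2}.
\end{theorem}

To state the converse, call a smooth symplectic map $\Phi:\D_{R/2}\to\D_R$ admissible if $|\Phi-\Id|\leq R/4$ and if $D\Phi-\Id$ has operator norm at most $1/2$. The best remainder available for the class \eqref{H1} is
\[ \mathcal E(\eps)=\sup_{|f|_{\alpha,L}\leq\eps}\ \inf\big\{|\nabla\tilde f|_{C^0} : H\circ\Phi=\bar H+\tilde f,\ \Phi\text{ admissible},\ \{\bar H,l_\omega\}=0\big\}, \]
where $\bar H$ is only required to be smooth.

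\begin{theorem}\label{lower}
For every $\alpha\geq1$, every $\omega\neq0$ and every sufficiently small $\eps$,
\[ \mathcal E(\eps)\geq\tfrac12\eta\,\eps\exp\Big(-L\,W\big((1-\eta)\eps L^{-\alpha}\big)\Big). \]
\end{theorem}

Combining this with Theorem~\ref{main}, applied with $\eta/2$, $\tau=1$ and a small $\tilde L$, gives the exact rate.

\begin{corollary}\label{exact}
Let $\omega$ be in adapted form, and assume $\alpha>1$ or $d=n$. For every sufficiently small $\eps$,
\begin{equation}\label{rate}
(1-\eta)L\,W\big((1+\eta)\eps L^{-\alpha}\big)\leq\ln\frac{\eps}{\mathcal E(\eps)}\leq(1+\eta)L\,W\big((1-\eta)\eps L^{-\alpha}\big).
\end{equation}
\end{corollary}

For a resonant $\omega$ which is not in adapted form, the two exponents agree up to a constant factor, again by Lemma~\ref{arith}.

Here are two examples. If $\omega=(1/T,0,\dots,0)$, then $W(\rho)\sim\alpha(2\pi/(T\rho))^{1/\alpha}$. Indeed $N(k)\geq\alpha(2\pi|k|_1)^{1/\alpha}$, and one can take $k=(1,\lceil1/(T\rho)\rceil,0,\dots,0)$. So the optimal constant in one-phase Gevrey averaging is given by
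\[ \lim_{\eps\to0}\eps^{1/\alpha}\ln\mathcal E(\eps)=-\alpha L^2(2\pi/T)^{1/\alpha},\qquad \alpha>1. \]
Next let $\omega=(1,x)$, where $x\in(0,1)$ is irrational with convergents $p_j/q_j$. When $\eps$ is a small constant times $(q_jq_{j+1})^{-1}$, the exponent in \eqref{old} is at most of order $q_j^{1/\alpha}$, whereas the exponent in \eqref{e2} is at least of order $q_{j+1}^{1/\alpha}$ (Lemma~\ref{arith}). Thus for almost every $x$, and for suitable small $\eps$, the exponent in \eqref{old} does not have the right order of magnitude.

For Diophantine frequencies, the definitions of $\kappa$ and $W'$ give the following statement. It confirms the expectation of \cite{Bou13} for $\alpha>1$.

\begin{corollary}\label{dioph}
Suppose $|k\cdot\omega|\geq\gamma|k|^{-\tau}$ whenever $k\cdot\omega\neq0$. Then Theorem~\ref{main} applies for $\eps\leq c\gamma$, with
\[ \kappa\leq\gamma^{-1}\eps,\qquad W'(\rho)\geq\alpha(2\pi)^{1/\alpha}(\gamma/\rho)^{\frac1{\alpha(1+\tau)}}. \]
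In particular $\Phi-\Id=O(\gamma^{-1}\eps)$ and $g=O(\gamma^{-1}\eps^2)$.
\end{corollary}

\paraga We turn to a non-linear integrable part:
\begin{equation}\label{H2}\tag{H2}
H=h(I)+f(\theta,I),\qquad \nabla h(0)=\omega,\qquad |h|_{\alpha,L}\leq1,\qquad |f|_{\alpha,L}\leq r^2.
\end{equation}
The system on $\D_r$ is described by $H_r(\theta,I)=r^{-1}H(\theta,rI)=h_r(I)+f_r(\theta,I)$ on $\D_1$. Choose a norm on $\R^n$ with $|k|_*\geq|\nabla^2h(0)k|_1$, and let
\[ W_*(\rho)=\min\{N(k) : 0<|k\cdot\omega|\leq\rho|k|_*\}. \]

\begin{theorem}\label{nonlin}
Let $H$ be as in \eqref{H2} with $\alpha>1$, and let $\kappa=\kappa(r)$. There are $c,C>0$, depending on the data of Theorem~\ref{main} and on $|\cdot|_*$, such that if $r+\kappa\leq c$, then
\[ H_r\circ\Phi=h_r+[f_r]+g+\tilde f,\qquad\{g,l_\omega\}=0, \]
for a symplectic embedding $\Phi:\D_{1-\eta}\to\D_1$, and for $0<\tilde L\leq L'$,
\[ |\Phi-\Id|_{\alpha,L'}\leq C\kappa,\qquad |g|_{\alpha,L'}\leq Cr\kappa,\qquad |\tilde f|_{\alpha,\tilde L}\leq Cr\kappa\,e^{-(L'-\tilde L)W_*((1+\eta)r)}. \]
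Conversely, fix $h$ with $\nabla^2h(0)$ invertible, and take $|k|_*=|\nabla^2h(0)k|_1$. For every small $r$ there is $f$ as in \eqref{H2} such that
\[ |\nabla\tilde f|_{C^0}\geq r\,e^{-LW_*((1-3\eta)r)} \]
whenever $H_r\circ\Phi=\bar H+\tilde f$ on $\D_{1-\eta}$, with $\{\bar H,l_\omega\}=0$, $\Phi$ symplectic, $|\Phi-\Id|\leq\eta$ and $|D\Phi-\Id|\leq1/2$.
\end{theorem}

Here the constants agree for each non-degenerate $h$ and each $\omega$, adapted or not.

\paraga Now let $M=(M_j)_{j\geq0}$ be a positive sequence with $M_0=M_1=1$, and $\mu_j=M_{j+1}/M_j$. We assume that
\begin{equation}\label{M}\tag{M}
\frac{\mu_j}{j+1}\text{ is non-decreasing},\qquad \ln\mu_j=O(j^\beta)\text{ for some }0<\beta<1,\qquad \sum_j\frac1{\mu_j}<\infty.
\end{equation}
The first condition is assumed in \cite{BF21}, the second slightly strengthens their condition $\ln\mu_j=o(j)$, and the third is non-quasi-analyticity. Put
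\[ |u|_{M,s}=\sup_l\frac{s^{|l|_1}}{M_{|l|_1}}|\partial^lu|_{C^0},\qquad \Omega_M(t)=\ln\sup_j\frac{t^j}{M_j}. \]
Let $K(\rho)$ and $K'(\rho)$ be defined as $W(\rho)$ and $W'(\rho)$, with $|\cdot|$ in place of $N$. Let $\mathcal E_M$ be defined as $\mathcal E$, with $|f|_{M,s}$ in place of $|f|_{\alpha,L}$.

\begin{theorem}\label{ultra}
Assume \eqref{M}, let $H=l_\omega+f$ with $|f|_{M,s}\leq\eps$, and let $s'=(1-\eta)s$. There are $c,C>0$, depending only on $n,R,M,s,\eta,\tau$ and $F$, such that if $\kappa=\kappa(\eps)\leq c$, then \eqref{NF} holds on $\D_{(1-\eta)R}$ with $|\Phi-\Id|_{M,s'}\leq C\kappa$, $|g|_{M,s'}+|\tilde f|_{M,s'}\leq C\eps\kappa$ and
\[ |\tilde f|_{C^1}\leq C\eps\kappa\exp\Big(-\Omega_M\big(2\pi s'K'((1+\eta)\eps/s)\big)\Big). \]
Conversely, for every sufficiently small $\eps$,
\[ \mathcal E_M(\eps)\geq\tfrac12\eta\,\eps\exp\Big(-\Omega_M\big(2\pi sK((1-\eta)\eps/s)\big)\Big). \]
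\end{theorem}

We have $K'=K$ if $d=n$, and $K(\rho/3)\leq CK'(\rho)$ if $d<n$. In \cite{BF21} the examples are also governed by $\Omega_M$, but the normal forms are governed by $1/C_M^{-1}$, where $C_M(\sigma)=\sup_j\mu_je^{-\sigma j}$. For their example $\mu_j=e^{\sqrt j}$, which satisfies \eqref{M}, the function $1/C_M^{-1}(t)$ grows like $\ln t$ and $\Omega_M(t)$ like $(\ln t)^3$. Theorem~\ref{ultra} shows that $\Omega_M$ is the correct function.

\paraga Let us place these results and their proofs among earlier ones. By Lemma~\ref{arith}, Theorem~\ref{main} implies \eqref{old} whenever $\alpha>1$ or $d=n$. To our knowledge, the optimal constant was not known for any $\alpha>1$, even for $d=1$. For analytic systems, realistic constants were obtained by Sim\'o \cite{Sim94}, Treschev \cite{Tre97} and Pronin and Treschev \cite{PT00}, and our analytic statement is close in spirit to these works. We do not treat resonant frequencies when $\alpha=1$, where the averaged flow at complex times plays a role, nor the other quasi-analytic classes.

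The proofs in \cite{Bou13,BF21} compose periodic averagings. We instead remove exactly the harmonics lying outside a cone, up to a very high order. This idea comes from renormalization: it is due to Koch \cite{Koc99}, see also \cite{CJ02,KLM07}, and Lopes Dias and Gaiv\~ao \cite{LG17} used it for Gevrey vector fields on tori. The new point is that the cone can be narrowed to the aperture dictated by the \emph{real} velocities of the averaged system, at almost no cost in width. This rests on Lemma~\ref{sharp}, a weighted form of the classical fact that a pseudo-differential operator of order zero is bounded at high frequencies by the supremum of its symbol \cite{KN65}. Flows are estimated by an energy argument of the kind used in \cite{LO97}. Our examples are variants of those in \cite{Bou12,Bou13}, and a periodic orbit argument turns them into obstructions to every normal form.

\paraga Section~\ref{s2} draws the consequences for the stability of the actions. The theorems above are proved in Section~\ref{s3}, and the functional estimates are collected in Appendix~\ref{app}. From now on, $c$ and $C$ are positive constants which may change from line to line and depend only on the data of the statement being proved.

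\section{Application to stability estimates}\label{s2}

\paraga We write $I_F$ for the orthogonal projection of $I$ on $F$.

\begin{theorem}\label{stab}
Under the assumptions of Theorem~\ref{main}, with $c$ small enough, a solution which stays in $\D_{R/2}$ between the times $0$ and $t$ satisfies
\[ |I_F(t)-I_F(0)|\leq C\kappa\Big(1+|t|\,\eps\exp\big(-(1-2\eta)L\,W'((1+\eta)\eps L^{-\alpha})\big)\Big). \]
\end{theorem}

\begin{proof}
By \eqref{e1}, the image of $\Phi$ contains $\D_{R/2}$, and $\Phi$ moves points by at most $C\kappa$. The $\theta$-gradient of $[f]+g$ lies in $F^\perp$, so $|\dot I_F|\leq C|\nabla\tilde f|_{C^0}$ in the new variables. It remains to apply \eqref{e2} with a fixed $\tilde L\leq\eta L$.
\end{proof}

For a Diophantine frequency, $I_F$ is thus confined within $C\gamma^{-1}\eps$ over an exponentially long time. The radius obtained in \cite{Bou13} was $C(\gamma^{-1}\eps)^{1/(1+\tau)}$.

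\paraga Let $T(\eps)$ be the infimum of the times $|t|$ at which some solution of some Hamiltonian \eqref{H1}, starting in $\D_{R/4}$, satisfies $|I(t)-I(0)|=R/4$.

\begin{corollary}
Let $\alpha\geq1$, $d=n$ and $nR\leq L^\alpha$. For every sufficiently small $\eps$, the number $\ln(\eps T(\eps))$ lies between the two bounds in \eqref{rate}.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{stab}, applied with $\eta/2$ and $\tau=1$. For the upper bound, let $k$ realize $W((1-\eta)\eps L^{-\alpha})$, and choose $v$ with $|v|\leq(1-\eta)\eps L^{-\alpha}$ and $k\cdot(\omega+v)=0$. Put
\[ f=v\cdot I+\mu\cos(2\pi k\cdot\theta),\qquad \mu=\eta\eps e^{-LN(k)}. \]
Then $|f|_{\alpha,L}\leq\eps$, by \eqref{stirling} below and because $nR\leq L^\alpha$. A solution with $k\cdot\theta(0)=1/4$ satisfies $I(t)-I(0)=2\pi\mu tk$, so $T(\eps)\leq R/\mu$.
\end{proof}

\section{Proof of the main results}\label{s3}

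\paraga We begin with the arithmetic comparisons quoted in the introduction. Since $\Delta^*(Cx)\leq C\Delta^*(x)$ for $C\geq1$, the constant inside $\Delta^*$ in \eqref{old} plays no role in them.

\begin{lemma}\label{arith}
\emph{(i)} If $d=n$, then $W'=W$ and $K'=K$. If $\omega$ is in adapted form, then $W-C\leq W'\leq W$. If $d<n$, then $W(\rho/3)\leq CW'(\rho)$ and $K(\rho/3)\leq CK'(\rho)$.

\emph{(ii)} For $\tau\geq1$ and small $\eps,\rho$, we have $\kappa(\eps)\leq C/\Delta^*(1/\eps)$ and $W'(\rho)\geq c\Delta^*(1/\rho)^{1/\alpha}$.

\emph{(iii)} For $\omega=(1,x)$ as in Section~\ref{s1} and $\rho_j=(6q_jq_{j+1})^{-1}$, we have $\Delta^*(1/\rho_j)\leq6q_j$ and $W(\rho_j)\geq q_{j+1}^{1/\alpha}$.
\end{lemma}

\begin{proof}
(i) The case $d=n$ is clear. Let $\zeta=(k,\xi)\in\mathcal R(\rho)$. In adapted form, replace $k_i$ by $|k_i|+\lceil|\xi_i|\rceil$ for $i>d$, and $\xi$ by $0$. We stay in $\mathcal R(\rho)$, and $N$ increases by at most $C$ because $t^{1/\alpha}$ is subadditive. For any $d<n$, fix $k^0\neq0$ in $\Z^n\cap F^\perp$. Adding a multiple of $k^0$ to $k$ gives $k'$ with $k'\cdot\omega=k\cdot\omega$ and $3|\zeta|_1\leq|k'|_1\leq C|\zeta|$.

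(ii) A fixed integer multiple of the projection $k_F$ is always an integer vector. Hence $|k\cdot\omega|^{-1}\leq C_1\Psi(C_1|k|)$ when $k\cdot\omega\neq0$. Let $Q=\Delta^*(1/\eps)$. If $C_1|k|\leq Q/2$ then $\eps/|k\cdot\omega|\leq2C_1/Q$, and otherwise $|k|^{-\tau}\leq2C_1/Q$. Next, if $\zeta\in\mathcal R(\rho)$, then $1/\rho\leq C_1|\zeta|_1\Psi(C_1|\zeta|_1)$, so $\Delta^*(1/\rho)\leq C_1|\zeta|_1$.

(iii) The first bound follows from $\Psi(q_j)>q_{j+1}$. If $0<|qx-p|\leq\rho_j(|p|+|q|)$, then $|p|\leq2|q|$ and
\[ |x-p/q|\leq(2q_jq_{j+1})^{-1}<|x-p_j/q_j|<(q_jq_{j+1})^{-1}. \]
So $p/q\neq p_j/q_j$ and $(|q|q_j)^{-1}\leq\frac32(q_jq_{j+1})^{-1}$, that is $|q|\geq\frac23q_{j+1}$.
\end{proof}

\paraga All the non-analytic normal forms come from one proposition, which covers two cases. In case (G), $\mathsf M_l=(l!)^\alpha$ with $\alpha>1$, and we put $M_j=(j!)^\alpha$, which satisfies \eqref{M}. In case (U), $\mathsf M_l=M_{|l|_1}$ with $M$ satisfying \eqref{M}. For $S=\mathrm{diag}(s_1,\dots,s_{2n})$ with $s_i>0$, let
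\[ |u|_S=\sup_l\frac{s_1^{l_1}\cdots s_{2n}^{l_{2n}}}{\mathsf M_l}|\partial^lu|_{C^0},\qquad \Omega(\zeta)=\ln\sup_l\frac{|(2\pi\zeta)^l|}{\mathsf M_l}. \]
Write $x=(\theta,I)$ and $e_\zeta(x)=e^{2\pi i\zeta\cdot x}$. Then $e_\zeta$ and its real part have norm at most $e^{\Omega(S\zeta)}$. In case (U), $\Omega(\zeta)=\Omega_M(2\pi|\zeta|)$. In case (G), $\Omega(\zeta)=\sum_i\Omega_M(2\pi|\zeta_i|)$, and Stirling's formula gives
\begin{equation}\label{stirling}
N(\zeta)-C\ln(2+|\zeta|)\leq\Omega(\zeta)\leq N(\zeta),\qquad |e_\zeta|_{\alpha,L}\leq e^{LN(\zeta)}.
\end{equation}
Our conventions are $X_u=(\partial_Iu,-\partial_\theta u)$ and $\{u,\chi\}=X_\chi\cdot\nabla u$. The flow of $X_\chi$ is $\Phi_\chi^t$.

\begin{proposition}\label{prop}
Let $p_0$ be a norm on $\R^{2n}$, and let $H=l_\omega+f$ on $\D_R$, where $f=\eps P$ and
\[ |P|_S\leq C_0,\qquad |\zeta\cdot X_{[P]}(x)|\leq p_0(\zeta)\quad(x\in\D_R,\ \zeta\in\R^{2n}). \]
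Put $p(\zeta)=\min_{\xi'\in F}p_0(\zeta+(0,\xi'))$ and
\[ \mathcal C=\{\zeta\in\Z^n\times\R^n : 0<|k\cdot\omega|\leq(1+\eta)\eps p(\zeta)\},\qquad K_0=\min_{\mathcal C}|\zeta|. \]
There are $c,C>0$, depending only on $n,R,\mathsf M,S,C_0,p_0,\eta,\tau$ and $F$, such that if $\kappa=\kappa(\eps)\leq c$, then \eqref{NF} holds for a symplectic embedding $\Phi:\D_{(1-\eta)R}\to\D_R$. Each of $\Phi-\Id$, $g/\eps$ and $\tilde f/\eps$ is a series $\sum c_\zeta e_\zeta$ with
\begin{equation}\label{series}
\sum|c_\zeta|\,e^{\Omega((1-\eta)S\zeta)}\leq C\kappa.
\end{equation}
The series for $\tilde f$ contains only terms with $\zeta\in\mathcal C$ or $|\zeta|>K_0^2$. Moreover $C\kappa K_0^{\tau+1}\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} for $\alpha>1$]
Take case (G), $S=L^\alpha\Id$ and $p_0=L^{-\alpha}|\cdot|_1$. Then $\mathcal C=\mathcal R(\rho)$ with $\rho=(1+\eta)\eps L^{-\alpha}$. Since $(1-\eta)^{1/\alpha}>1-\eta$, \eqref{stirling} and \eqref{series} give $\sum|c_\zeta|e^{L'N(\zeta)}\leq C\kappa$, and \eqref{e1} follows. We have $N\geq W'(\rho)$ on $\mathcal C$. The same holds for $|\zeta|>K_0^2$, because $W'(\rho)\leq CK_0^{1/\alpha}$ and $K_0$ is large. This proves \eqref{e2}.
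\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{ultra}]
Take case (U), $S=s\,\Id$, $p_0=s^{-1}|\cdot|_1$, and $\eta/2$ in place of $\eta$. Every term of $\tilde f$ has $|\zeta|\geq K'((1+\eta)\eps/s)$. The factor $|\zeta|$ produced by one derivative is absorbed because
\[ \Omega_M((1-\eta/2)t)-\Omega_M((1-\eta)t)\geq\ln t-C, \]
which follows from \eqref{phi} in the appendix.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{nonlin}]
Up to a constant, $H_r=l_\omega+rP$ with
\[ P(\theta,I)=r^{-2}\big(h(rI)-h(0)-r\omega\cdot I+f(\theta,rI)\big). \]
We have $\partial_IP=\nabla^2h(0)I+O(r)$ and $|\partial_\theta P|\leq L^{-\alpha}$. So for small $r$ we may take
\[ p_0(\zeta)=(1+\eta')|k|_*+L^{-\alpha}|\xi|_1,\qquad \eta'=\eta/4. \]
Let $S$ have entries $L^\alpha$ for the angles and $L_1^\alpha$ for the actions, where $L_1\geq L$ will be fixed below. Then $|P|_S$ is bounded independently of $r$ once $rL_1^\alpha\leq L^\alpha$. Apply Proposition~\ref{prop} on $\D_1$, with $r$ and $\eta'$ in place of $\eps$ and $\eta$. We obtain $\sum|c_\zeta|e^{L'N_1(\zeta)}\leq C\kappa$, where $N_1(\zeta)=N(k)+(L_1/L)N(0,\xi)\geq N(\zeta)$. As in the proof of Theorem~\ref{main}, it suffices to show that $N_1\geq W_*((1+\eta)r)$ on $\mathcal C$.

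Let $\zeta\in\mathcal C$. If $L^{-\alpha}\mathrm{dist}_1(\xi,F)\leq\eta'|k|_*$, then $|k\cdot\omega|\leq(1+\eta)r|k|_*$ and we are done. Otherwise $d<n$ and $1\leq|k|\leq C|\xi|$. Adding a multiple of $k^0$ to $k$ gives $k'$ with $k'\cdot\omega=k\cdot\omega$, $|k'|_*\geq p(\zeta)$ and $|k'|\leq C|\xi|$. Hence $W_*((1+\eta)r)\leq N(k')\leq C_1N(0,\xi)$, where $C_1\geq1$ does not depend on $L_1$. We take $L_1=C_1L$.
\end{proof}

\paraga We now prepare the proof of Proposition~\ref{prop}. It is enough to prove it with $4\eta$ in place of $\eta$, for $\eta\leq1/16$. In this paragraph and the next, $\mathcal C$ and $K_0$ are defined with $4\eta$.

Let $V=\R^n\times F^\perp$, and let $\zeta_V$ be the orthogonal projection of $\zeta$ on $V$. The function $p$ is a norm on $V$, and $p(\zeta)=p(\zeta_V)$. The vector field of any averaged function takes its values in $V$. By Lemma~\ref{ext}, after changing $P$ outside $\D_{(1-\eta)R}$, we may assume that $P$ is defined on a torus $\mathbb M=\T^n\times(\R/R_1\Z)^n$, that $|P|_S\leq C$, and that $a=[P]$ satisfies
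\begin{equation}\label{speed}
|\zeta\cdot X_a(x)|\leq(1+\eta)p(\zeta).
\end{equation}
Functions on $\mathbb M$ have Fourier series indexed by $\Gamma=\Z^n\times R_1^{-1}\Z^n$, and $\varphi(D)$ denotes the multiplier $e_\zeta\mapsto\varphi(\zeta)e_\zeta$. With $\br\zeta=1+|\zeta|$ and the weight $w$ of Lemma~\ref{weight}, set
\begin{equation}\label{norms}
\|u\|_{\sigma,q}^2=\sum_{\zeta\in\Gamma}\br\zeta^{2q}e^{2w(\sigma\zeta)}|\hat u(\zeta)|^2,\qquad \|u\|_\sigma=\|u\|_{\sigma,0},\qquad \tfrac12\leq\sigma\leq1.
\end{equation}
Integration by parts gives $|\hat P(\zeta)|\leq Ce^{-\Omega(S\zeta)}$. Hence $\|P\|_1\leq C$, by Lemma~\ref{weight}(ii).

The algebra property of these norms would bound $\{a,u\}$ by a weighted norm of $X_a$. The next lemma uses only \eqref{speed} in the leading term.

\begin{lemma}\label{sharp}
For $\frac12\leq\sigma\leq1-\eta$ and every trigonometric polynomial $u$,
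\[ \|\{a,u\}\|_\sigma\leq2\pi(1+2\eta)\|p(D)u\|_\sigma+C\|u\|_\sigma. \]
\end{lemma}

\begin{proof}
Let $X=X_a$ and $v=e^{w(\sigma D)}u$, let $\|\cdot\|$ be the normalized $L^2$ norm, and let $\delta>0$ be small. By Lemma~\ref{calc}(ii), $\|X\|_{\sigma,n+4}\leq C$. Since $X$ takes its values in $V$, we have $|\hat X(\nu)\cdot\zeta|\leq C|\hat X(\nu)|p(\zeta)$. The function $\mm$ of Lemma~\ref{weight} is $o(|\zeta|)$, so $\mm(\zeta)\br\zeta^{-1}p(\zeta)\leq\delta p(\zeta)+C_\delta$. Lemma~\ref{calc}(iii) and Young's inequality now give
\begin{equation}\label{unweight}
\|X\cdot\nabla u\|_\sigma\leq\|X\cdot\nabla v\|+C\delta\|p(D)v\|+C_\delta\|v\|.
\end{equation}

Choose finitely many real smooth functions $\vartheta_j$ on $V\setminus\{0\}$, positively homogeneous of degree zero, with $\sum\vartheta_j^2=1$. We require that $|\zeta-p(\zeta)\zeta^j|\leq\delta p(\zeta)$ on the support of $\vartheta_j$, for some $\zeta^j\in V$ with $p(\zeta^j)=1$. Put $\vartheta_j(0)=0$, $\vartheta_j(\zeta)=\vartheta_j(\zeta_V)$ and $v_j=\vartheta_j(D)v$. Then
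\[ X\cdot\nabla v_j=2\pi i\,(X\cdot\zeta^j)\,p(D)v_j+r_j,\qquad \|r_j\|\leq C\delta\|p(D)v_j\|. \]
By \eqref{speed}, $\|X\cdot\nabla v_j\|\leq2\pi(1+\eta+C\delta)\|p(D)v_j\|$.

By homogeneity, $|\vartheta_j(\zeta)-\vartheta_j(\zeta')|\,|\zeta'_V|\leq C_\delta|\zeta-\zeta'|$. So the commutator of $\vartheta_j(D)$ with $X\cdot\nabla$ has norm at most $C_\delta$ on $L^2$. Also, $X\cdot\nabla v=\mathrm{div}(vX)$ has no harmonic with $\zeta_V=0$. Therefore
\[ \|X\cdot\nabla v\|=\Big(\sum_j\|\vartheta_j(D)(X\cdot\nabla v)\|^2\Big)^{1/2}\leq2\pi(1+\eta+C\delta)\|p(D)v\|+C_\delta\|v\|. \]
We insert this in \eqref{unweight} and fix $\delta$ small enough.
\end{proof}

Put $\ell=l_\omega/\eps$ and $\lambda(\zeta)=k\cdot\omega/\eps$, so that $\{\ell,u\}=-2\pi i\lambda(D)u$. We split the harmonics with $\lambda\neq0$ into
\[ \mathcal N=\{\zeta\in\Gamma : |\lambda(\zeta)|>(1+4\eta)p(\zeta),\ |\zeta|\leq K_0^2\},\qquad \mathcal Z=\{\zeta\in\Gamma\setminus\mathcal N : \lambda(\zeta)\neq0\}. \]
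The associated Fourier projections preserve real functions, and $u=[u]+\PN u+\PZ u$.

By definition, $\min(1,|\lambda|^{-1})\leq\kappa|k|^\tau$ when $\lambda\neq0$. On $\mathcal C$ we have $|\lambda|\leq C|\zeta|$, and this gives $C\kappa K_0^{\tau+1}\geq1$. On $\mathcal Z$ we have $|\zeta|\geq K_0$. On $\mathcal N$ we have $|\lambda|\geq c|k|\geq c$. Consequently
\begin{equation}\label{div}
1\leq C\kappa|\zeta|^{\tau+1}\ \text{ on }\mathcal Z,\qquad\quad |\lambda|^{-1}\leq C\kappa|k|^\tau\ \text{ and }\ |\lambda|^{-1}\leq C\kappa^{\frac1{\tau+1}}\ \text{ on }\mathcal N.
\end{equation}
We can now solve the homological equation. Let $\bar n=n+5$.

\begin{lemma}\label{homol}
There is $c_0>0$ such that the following holds for $\kappa\leq c$ and $\frac12\leq\sigma\leq1-\eta$. For every real $b$ with $\|b\|_{\sigma,\bar n}\leq c_0$, there is a real $\chi=\PN\chi$ such that $y=\{\ell+a+[b]+\PZ b,\chi\}$ satisfies
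\[ \PN y=-\PN b,\qquad \|\chi\|_\sigma+\|y\|_\sigma\leq C\|\PN b\|_\sigma. \]
\end{lemma}

\begin{proof}
Let $u=\PN u$. Since $X_{[b]}$ takes its values in $V$, Lemma~\ref{calc}(i) gives $\|\{[b],u\}\|_\sigma\leq Cc_0\|p(D)u\|_\sigma$. Since $|\zeta|\geq K_0$ on $\mathcal Z$ and $|\zeta|\leq K_0^2$ on $\mathcal N$, it also gives
\[ \|\{\PZ b,u\}\|_\sigma\leq CK_0^2\|\PZ b\|_{\sigma,n+2}\|u\|_\sigma\leq C\|b\|_{\sigma,n+4}\|u\|_\sigma. \]
Moreover $\|p(D)u\|_\sigma\leq(1+4\eta)^{-1}\|\lambda(D)u\|_\sigma$, and $\|u\|_\sigma\leq C\kappa^{1/(\tau+1)}\|\lambda(D)u\|_\sigma$ by \eqref{div}. With Lemma~\ref{sharp}, we obtain for small $c_0$ and $\kappa$
\[ \|\{a+[b]+\PZ b,u\}\|_\sigma\leq\frac{1+3\eta}{1+4\eta}\,\|\{\ell,u\}\|_\sigma. \]
So the operator $\mathcal Lu=\PN\{\ell+a+[b]+\PZ b,u\}$ satisfies $\|\{\ell,u\}\|_\sigma\leq C\|\mathcal Lu\|_\sigma$. It is therefore invertible on the finite-dimensional space of real functions $u=\PN u$. Take $\chi=-\mathcal L^{-1}\PN b$. The bounds follow from $\|y\|_\sigma\leq2\|\{\ell,\chi\}\|_\sigma$ and \eqref{div}.
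\end{proof}

\paraga We can now construct the normal form. All maps are lifted to $\T^n\times\R^n$, where $\ell$ is defined.

\begin{proof}[Proof of Proposition~\ref{prop}]
We start with one ordinary averaging step. Let $\chi=\PN\chi$ solve $\{\ell,\chi\}=-\PN P$, and let $\Phi_0=\Phi_\chi^1$. Then $(\ell+P)\circ\Phi_0=\ell+a+b_0$, where
\begin{equation}\label{first}
b_0=\PZ P+\int_0^1\{P-(1-t)\PN P,\chi\}\circ\Phi_\chi^t\,dt.
\end{equation}
By \eqref{div} and Lemma~\ref{calc}(ii), both $\chi$ and $\PZ P$ have norm at most $C\kappa$ in $\|\cdot\|_{1-\eta/3,\bar n}$. With $\sigma_0=1-\eta$, Lemma~\ref{calc} then gives
\[ \|b_0\|_{\sigma_0,\bar n}+\|\Phi_0-\Id\|_{\sigma_0}\leq C\kappa. \]

Next we run a Newton scheme. Let $\delta_j=\frac16\eta(j+1)^{-2}$ and $\sigma_{j+1}=\sigma_j-3\delta_j$, so that $\sigma_j\geq1-2\eta$. Suppose that $(\ell+P)\circ\Phi_j=\ell+a+b_j$ with $\|b_j\|_{\sigma_j,\bar n}\leq c_0$, and put $\epsilon_j=\|\PN b_j\|_{\sigma_j}$. Let $\chi_j,y_j$ be given by Lemma~\ref{homol}, and let $\Phi_{j+1}=\Phi_j\circ\Phi^1_{\chi_j}$. Taylor's formula gives
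\[ b_{j+1}=b_j+y_j+z_j,\qquad z_j=\int_0^1\{(1-t)y_j+\PN b_j,\chi_j\}\circ\Phi_{\chi_j}^t\,dt, \]
so that $\PN b_{j+1}=\PN z_j$.

We use Lemma~\ref{calc} with three losses of size $\delta_j$. The first bounds $\chi_j$, $y_j$ and $\PN b_j$ with index $\bar n$, the second allows composition with the flow, and the third restores the index $\bar n$. Let $A_j=\exp(C(j+1)^{2\beta/(1-\beta)})$ with $C$ large. If $A_j\epsilon_j\leq1$, the smallness condition of Lemma~\ref{calc}(iv) holds, and
\[ \epsilon_{j+1}\leq\|z_j\|_{\sigma_{j+1},\bar n}\leq A_j\epsilon_j^2,\qquad \|b_{j+1}-b_j\|_{\sigma_{j+1},\bar n}\leq A_j\epsilon_j. \]
Since $\Phi_{j+1}-\Id=(\Phi_j-\Id)\circ\Phi^1_{\chi_j}+\int_0^1X_{\chi_j}\circ\Phi^t_{\chi_j}dt$, we also have
\[ \|\Phi_{j+1}-\Id\|_{\sigma_{j+1}}\leq\|\Phi_j-\Id\|_{\sigma_j}+A_j\epsilon_j. \]
The product $A=\prod_jA_j^{2^{-j-1}}$ is finite, and $\epsilon_j\leq(A\epsilon_0)^{2^j}$ as long as the construction proceeds. For small $\kappa$, this gives $\sum A_j\epsilon_j\leq C\kappa$. Both conditions $A_j\epsilon_j\leq1$ and $\|b_j\|_{\sigma_j,\bar n}\leq c_0$ therefore hold for all $j$, by induction.

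The sequences $b_j$ and $\Phi_j-\Id$ are bounded by $C\kappa$ in $\|\cdot\|_{1-2\eta}$, so a subsequence converges in $C^\infty$. The limit $\Phi$ is symplectic, and
\[ (\ell+P)\circ\Phi=\ell+a+b,\qquad \PN b=0,\qquad \|b\|_{1-2\eta}+\|\Phi-\Id\|_{1-2\eta}\leq C\kappa. \]
Put $g=\eps[b]$ and $\tilde f=\eps\PZ b$. We have $w((1-3\eta)\zeta)\geq\Omega((1-4\eta)S\zeta)$, so \eqref{series} follows from Lemma~\ref{calc}(i) and (ii). Finally, $\Phi$ is $C\kappa$-close to the identity in $C^1$. It thus embeds $\D_{(1-4\eta)R}$ in $\D_{(1-\eta)R}$, where $P$ has not been modified.
\end{proof}

\paraga For $\alpha=1$ there are no cut-off functions. When $d=n$ we can instead treat the action as a parameter.

\begin{proof}[Proof of Theorem~\ref{main} for $\alpha=1$, $d=n$]
Let $P=f/\eps$, $a(I)=[P]$ and $\rho=(1+\eta)\eps/L$. For $j=1,2,3$, let $U_j$ be the complex $(6-j)\delta$-neighbourhood of $B_R$, and consider the Banach algebra norms
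\[ \|u\|_{(j)}=\sum_k\sup_{U_j}|u_k|\,e^{2\pi(L-j\delta)|k|_1},\qquad u=\sum_ku_k(I)e^{2\pi ik\cdot\theta}. \]
Fix $\delta\leq\eta L/5$ so small that $|\nabla a|\leq(1+\eta/2)/L$ on $U_1$. Then $\|P\|_{(1)}\leq C$. Now let $\mathcal N=\{k : |k\cdot\omega|>\rho|k|_1\}$, and let $\mathcal Z$ be the set of the other non-zero $k$. The bounds \eqref{div} still hold. So \eqref{first} and Cauchy's estimates give $(\ell+P)\circ\Phi_0=\ell+a+b$, with $\|b\|_{(2)}+\|\Phi_0-\Id\|_{(2)}\leq C\kappa$.

For $y=\PN y$, define $\Sigma=\PN\Sigma$ by $(\omega/\eps+\nabla a(J))\cdot\partial_\theta\Sigma(\theta,J)=y$. On $\mathcal N$ we have $|k\cdot(\omega/\eps+\nabla a)|\geq\eta|k|_1/(2L)$, so $\|\Sigma\|_{(3)}+\|\partial_\theta\Sigma\|_{(3)}\leq C\|y\|_{(3)}$. Put
\[ G(y)=a(J+\partial_\theta\Sigma)-a(J)-\nabla a(J)\cdot\partial_\theta\Sigma+b(\theta,J+\partial_\theta\Sigma). \]
We have $\|G(0)\|_{(3)}\leq C\kappa$. Expanding in powers of $\partial_\theta\Sigma$ shows that $G$ has Lipschitz constant at most $C(\kappa+t)$ on the ball of small radius $t$. So the equation $y=-\PN G(y)$ has a real solution, and it satisfies $\|y\|_{(3)}\leq\|G(y)\|_{(3)}\leq C\kappa$. For this solution,
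\[ (\ell+a+b)(\theta,J+\partial_\theta\Sigma)=\ell(J)+a(J)+[G(y)](J)+\PZ G(y)(\theta,J). \]
The relations $I=J+\partial_\theta\Sigma$, $\theta'=\theta+\partial_J\Sigma$ define a symplectic map $\Phi_1:(\theta',J)\mapsto(\theta,I)$. It is holomorphic and $C\kappa$-close to the identity on the complex $\delta$-neighbourhood of $\D_R$. There $|\mathrm{Im}\,\theta|\leq2\delta$, so the last term above is at most $C\kappa e^{-(L-5\delta)W(\rho)}$. Cauchy's estimates give the theorem, with $\Phi=\Phi_0\circ\Phi_1$ and $L_0=\delta$.
\end{proof}

\paraga It remains to prove the lower bounds. If a normal form were too accurate, a resonant periodic orbit could be translated along $\omega$ into an approximate periodic orbit with any resonant phase. The next lemma shows that this is impossible.

\begin{lemma}\label{obstr}
Let $H=h(I)+\mu\cos(2\pi k\cdot\theta)$ on $\D_R$, where $\mu>0$, $k\cdot\omega\neq0$ and $\nabla h$ is $\Lambda$-Lipschitz. Suppose that $\omega^*=\nabla h(I^*)$ and $T>0$ satisfy $k\cdot\omega^*=0$, $T\omega^*\in\Z^n$ and
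\begin{equation}\label{small}
\mu|k|_1^2\,T(10\Lambda T+6)\leq1/6.
\end{equation}
Let $\Phi:\D_{R'}\to\D_R$ be symplectic, with $|\Phi-\Id|<R'-|I^*|$ and $|D\Phi-\Id|\leq1/2$. If $H\circ\Phi=\bar H+\tilde f$ and $\{\bar H,l_\omega\}=0$, then $|\nabla\tilde f|_{C^0}\geq\mu$.
\end{lemma}

\begin{proof}
Suppose that $|\nabla\tilde f|_{C^0}<\mu$, and lift the angles to $\R^n$. The curve $(t\omega^*,I^*)$ is an orbit of $H$. By the contraction principle, it has a unique preimage $x(t)$ under $\Phi$. This is an orbit of $\bar H+\tilde f$, and $x(t+T)=x(t)+(T\omega^*,0)$. For $t_0\in\R$, put
\[ (\theta(t),I(t))=\Phi\big(x(t)+(t_0\omega,0)\big). \]
Since $X_{\bar H}$ is invariant under this translation and $|D\Phi|\leq3/2$, this curve solves the equations of $H$ up to an error of size at most $3\mu$. The functions $I$ and $\varphi=k\cdot\theta$ are $T$-periodic. As $k\cdot\omega\neq0$, we can choose $t_0$ so that $\varphi(0)=1/4$.

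We have $|\dot I|\leq10\mu|k|$, so the oscillation of $\dot\varphi$ over a period is at most $\mu|k|_1^2(10\Lambda T+6)$. Since $\dot\varphi$ vanishes somewhere, \eqref{small} gives $|\varphi-1/4|\leq1/6$, and so $\sin2\pi\varphi\geq1/2$ at all times. Take $i$ with $k_i\neq0$. Then $\dot I_i$ is within $3\mu$ of $2\pi\mu k_i\sin2\pi\varphi$, whose modulus is at least $\pi\mu$. Thus $\dot I_i$ never vanishes, which contradicts the periodicity of $I$.
\end{proof}

We also need periodic vectors in $k^\perp$. If $k_j\neq0$, the integer vectors $k_j\mathbf e_i-k_i\mathbf e_j$, $i\neq j$, form a basis of $k^\perp$. Rounding coordinates in this basis, we find for each $\omega^0\in k^\perp$ and each $T>0$ a vector $\omega^*$ with
\begin{equation}\label{round}
k\cdot\omega^*=0,\qquad T\omega^*\in\Z^n,\qquad |\omega^*-\omega^0|\leq n|k|/T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower} and of the second part of Theorem~\ref{ultra}]
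In the Gevrey case put $s=L^\alpha$; the definition of $\Omega$ and \eqref{stirling} remain valid for $\alpha=1$. Let $k$ realize $W((1-\eta)\eps/s)$, respectively $K((1-\eta)\eps/s)$. There is $\omega^0\in k^\perp$ with $|\omega^0-\omega|\leq(1-\eta)\eps/s$. Apply \eqref{round} with $T=2ns|k|/(\eta\eps)$. Then $v=\omega^*-\omega$ satisfies $|v|\leq\eps'/s$, where $\eps'=(1-\eta/2)\eps$. Put
\[ f=\eps'\sin(v\cdot I/\eps')+\mu\cos(2\pi k\cdot\theta),\qquad \mu=\tfrac12\eta\,\eps\,e^{-\Omega(sk,0)}. \]
Since $\mathsf M_l\geq1$, the first term has norm at most $\eps'$, so $f$ has norm at most $\eps$. We use Lemma~\ref{obstr} with $I^*=0$ and $\Lambda\leq C\eps$. The left side of \eqref{small} is at most $C|k|^4e^{-\Omega(sk,0)}$, which tends to zero because $|k|\to\infty$ as $\eps\to0$. Hence $|\nabla\tilde f|_{C^0}\geq\mu$ for every admissible $\Phi$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{nonlin}]
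Let $k$ realize $W_*((1-3\eta)r)$. There is $I^0\in B_{1-3\eta}$ such that $\omega^0=\omega+r\nabla^2h(0)I^0$ lies in $k^\perp$. The map $r^{-1}(\nabla h_r-\omega)$ is $O(r)$-close in $C^1$ to the invertible linear map $\nabla^2h(0)$. So for small $r$, the image of $\{|I-I^0|<\eta\}$ under $\nabla h_r$ contains the closed ball of radius $cr$ around $\omega^0$. By \eqref{round} with $T=n|k|/(cr)$, we get $\omega^*=\nabla h_r(I^*)$ with $|I^*|<1-2\eta$. Take $f=r^2e^{-LN(k)}\cos(2\pi k\cdot\theta)$. Lemma~\ref{obstr} applies to $H_r$ with $\mu=re^{-LN(k)}$ and $\Lambda\leq Cr$, because the left side of \eqref{small} is at most $C|k|^4e^{-LN(k)}$.
\end{proof}

\appendix
\section{Technical estimates}\label{app}

We work in case (G) or (U), with the data of Proposition~\ref{prop}. The first lemma makes the perturbation periodic in the actions, while barely increasing the averaged velocities.

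\begin{lemma}\label{ext}
There are a constant $R_1$ and a function $P^\sharp$ on $\T^n\times(\R/R_1\Z)^n$, equal to $P$ on $\D_{(1-\eta)R}$, such that $|P^\sharp|_S\leq C$ and $|\zeta\cdot X_{[P^\sharp]}|\leq(1+\eta)p(\zeta)$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.3.5]{Hor}: if $t_0\geq t_1\geq\dots>0$ is summable, there is a smooth probability density supported in $[0,\sum t_j]$ whose $j$-th derivative is bounded by $2^j/(t_0\cdots t_j)$. Take $t_j=\min(t_0,4\max_is_i/\mu_{j-1})$ for $j\geq1$. By \eqref{M}, $\sum t_j\to0$ as $t_0\to0$. Tensor products then give mollifiers with arbitrarily small support and finite norm $|\cdot|_{2S}$. In particular there is a function $0\leq\psi(I)\leq1$, equal to $1$ on $B_{(1-\eta)R}$ and supported in the interior of $B_R$, with $|\psi|_{2S}<\infty$. In both cases (G) and (U) we have $\binom l{l'}\mathsf M_{l'}\mathsf M_{l-l'}\leq\mathsf M_l$, so Leibniz's rule gives $|uv|_S\leq4^n|u|_{2S}|v|_S$.

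Let $\mathsf J$ be the standard symplectic matrix. The function $a=[P]$ is $1$-Lipschitz on the convex set $\R^n\times B_R$ for the norm $p_0\circ\mathsf J$. Its truncated McShane extension
\[ a_1(x)=\min\Big(C_0,\ \inf_{x'\in\R^n\times B_R}\big(a(x')+p_0(\mathsf J(x-x'))\big)\Big) \]
is $1$-Lipschitz, bounded by $C_0$, and invariant under translations by $(\Z^n+F)\times\{0\}$. Mollifying gives a function $a_2$ with the same three properties, with $|a_2-a_1|\leq\delta$ and $|a_2|_S\leq C_\delta$. For small $\delta$, put $\psi_1(I)=\psi(\delta I)\geq\psi(I)$ and
\[ P^\sharp=\psi P+(\psi_1-\psi)a_2. \]
Then $|P^\sharp|_S\leq C_\delta$, and
\[ \nabla[P^\sharp]=\psi\nabla a+(\psi_1-\psi)\nabla a_2+(a-a_2)\nabla\psi+a_2\nabla\psi_1. \]
The last two terms are $O(\delta)$. So $|\zeta\cdot X_{[P^\sharp]}|\leq(1+\eta)p_0(\zeta)$ once $\delta$ is fixed small enough. We may replace $p_0$ by $p$, because $X_{[P^\sharp]}$ takes its values in $V$. Finally we periodize in $I$, with period $R_1=4R/\delta$.
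\end{proof}

The function $\Omega$ need not be subadditive, and in case (G) it varies too fast near the coordinate hyperplanes. We replace it by a better weight.

\begin{lemma}\label{weight}
There are functions $w\geq0$ and $\mm\geq1$ on $\R^{2n}$ such that, for $\frac12\leq\sigma\leq1$:

\emph{(i)} $w$ is even and subadditive, $\mm(\zeta)=o(|\zeta|)$ at infinity, and $\mm(\zeta')\leq\br{\zeta-\zeta'}\mm(\zeta)$;

\emph{(ii)} $\Omega((1-\eta)S\zeta)\leq w(\zeta)\leq\Omega(S\zeta)-(n+1)\ln\br\zeta+C$;

\emph{(iii)} $\partial_\sigma w(\sigma\zeta)\geq c\,\mm(\zeta)$ and $\mm(\zeta)\geq c(\ln\br\zeta)^{1/\beta}$ for $\zeta\in\Gamma\setminus\{0\}$;

\emph{(iv)} $|w(\sigma\zeta)-w(\sigma\zeta')|\leq C\br{\zeta-\zeta'}^2\,\mm(\zeta')/\br{\zeta'}$.
\end{lemma}

\begin{proof}
Put $\mu_{-1}=0$, and let $m(t)=\max(j,(j+1)t/\mu_j)$ on $[\mu_{j-1},\mu_j]$ for $j\geq0$. By \eqref{M}, $m$ is continuous and non-decreasing, and $m(t)/t$ is non-increasing, at most $1$, and tends to $0$. So $\phi(t)=\int_0^tm(u)\,du/u$ is increasing and concave. Replacing $m$ by $j$ on each interval in this integral gives $\Omega_M$, and $j\leq m\leq j+1$ there. Hence
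\begin{equation}\label{phi}
\Omega_M(t)\leq\phi(t)\leq\Omega_M(t)+1+\ln^+t,\qquad t\phi'(t)=m(t)\geq c(\ln^+t)^{1/\beta}.
\end{equation}
Let $\mm(\zeta)=m(\br\zeta)$. With $z=2\pi S\zeta$, define
\[ w(\zeta)=\phi((1-\eta)|z|)\ \text{ in case (U)},\qquad w(\zeta)=\sum_{i=1}^{2n}\phi\big((1-\eta)|z_i|+\delta|z|\big)\ \text{ in case (G)}, \]
where $\delta>0$ is such that $c_1=(1-\eta)^{1/\alpha}+2n\delta^{1/\alpha}<1$.

In both cases $w$ is a finite sum of compositions of $\phi$ with norms. Items (i) and (iii) follow from this and from the properties of $m$. Item (ii) follows from \eqref{phi} in case (U). In case (G) it follows from \eqref{phi}, \eqref{stirling} and the resulting bound $w(\zeta)\leq c_1N(S\zeta)+C\ln(2+|\zeta|)$.

For (iv), let $\nu=\zeta-\zeta'$. If $\br{\zeta'}\geq4\br\nu$, then $|\zeta|,|\zeta'|\geq\frac34\br{\zeta'}$, and the difference is at most $C|\nu|\phi'(c\br{\zeta'})\leq C|\nu|\mm(\zeta')/\br{\zeta'}$. Otherwise it is at most $C|\nu|\leq C\br\nu^2/\br{\zeta'}$, since $\phi'\leq1$.
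\end{proof}

\begin{lemma}\label{calc}
Let $\frac12\leq\sigma\leq1$, and in (ii) and (iv) let $0<\delta\leq\sigma-\frac12$. The norms \eqref{norms} have the following properties.

\emph{(i)} $\sum_\zeta\br\zeta^qe^{w(\sigma\zeta)}|\hat u(\zeta)|\leq C\|u\|_{\sigma,q+n+1}$ and $\|uv\|_\sigma\leq C\|u\|_{\sigma,n+1}\|v\|_\sigma$.

\emph{(ii)} $\|u\|_{\sigma-\delta,q}\leq\exp(C_q\delta^{-\beta/(1-\beta)})\|u\|_\sigma$ for every $q\geq0$.

\emph{(iii)} Let $X$ be a vector field, $u$ a trigonometric polynomial and $v=e^{w(\sigma D)}u$. The Fourier coefficient at $\zeta$ of $e^{w(\sigma D)}(X\cdot\nabla u)-X\cdot\nabla v$ has modulus at most
\[ C\sum_{\nu+\zeta'=\zeta}\br\nu^2e^{w(\sigma\nu)}\,|\hat X(\nu)\cdot\zeta'|\,\frac{\mm(\zeta')}{\br{\zeta'}}\,|\hat v(\zeta')|. \]

\emph{(iv)} If $\chi$ is real and $\|\chi\|_{\sigma,n+5}\leq c\delta$, then $\|u\circ\Phi_\chi^t\|_{\sigma-\delta}\leq\|u\|_\sigma$ for $0\leq t\leq1$.
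\end{lemma}

\begin{proof}
Item (i) follows from the subadditivity of $w$ and the inequalities of Cauchy--Schwarz and Young. For (ii), Lemma~\ref{weight}(iii) bounds the ratio of the weights by $\exp(qy-c\delta y^{1/\beta})$ with $y=\ln\br\zeta$, and we maximize over $y$. For (iii), put $t=w(\sigma\zeta)-w(\sigma\zeta')$. Then $|e^t-1|\leq|t|e^{|t|}\leq|t|e^{w(\sigma\nu)}$, and Lemma~\ref{weight}(iv) bounds $|t|$.

For (iv), we may assume that $u$ is real with zero mean, since the flow preserves volume. Let $X=X_\chi$, and let $\Pi_j$ be the Fourier projection on $|\zeta|\leq j$. Solve the finite-dimensional equation
\[ \partial_tu_j=\Pi_j(X\cdot\nabla u_j),\qquad u_j(0)=\Pi_ju. \]
The mean of $u_j$ stays zero. Put $v=e^{w((\sigma-t\delta)D)}u_j$. The operator $X\cdot\nabla$ is skew-symmetric on $L^2$, so only the variation of the weight and the commutator of (iii) contribute to the derivative of $\|v\|_{L^2}^2$. We estimate the first by Lemma~\ref{weight}(iii). For the second we use Young's inequality and $\mm(\zeta')\leq(\br\nu\mm(\zeta)\mm(\zeta'))^{1/2}$. This gives
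\[ \frac{d}{dt}\|v\|_{L^2}^2\leq\big(-c\delta+C\|X\|_{\sigma,n+4}\big)\,\|\mm(D)^{1/2}v\|_{L^2}^2\leq0. \]
Thus $\|u_j(t)\|_{\sigma-\delta}\leq\|u\|_\sigma$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a smooth solution of the transport equation with initial value $u$. This solution is $u\circ\Phi^t_\chi$, and Fatou's lemma concludes the proof.
\end{proof}

\end{document}
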